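\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hw}{\mathrm H_{\wedge}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp exponents for lifting integral points]{Sharp exponents for lifting integral points on classical groups and homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik and Nevo proved that on an affine homogeneous variety of a simple group, a solution modulo $q$ which lifts to an integral point has a lift of height at most $q^\sigma$. Kamber and Varj\'u showed that for $\SL_m(\ZZ)$ with its usual norm the best exponent is $2$. We determine the best exponent for further families. It equals
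\begin{enumerate}
\item $m$, for the orthogonal group of any isotropic integral form in an even number $m\ge4$ of variables, with the height given by the exterior algebra (for Lorentzian forms this is the usual norm),
\item $m$, for the symplectic group in $m$ variables with the same height,
\item $3$, for $\SL_m$, $m\ge3$, when both the lift and its inverse are to be small,
\item $2$, for representations of a quadratic form in $n$ variables by a form of Witt index greater than $n$.
\end{enumerate}
The proofs are unconditional and use no spectral theory.
\end{abstract}

\maketitle

\section{Introduction and Statement of results}

All varieties in this paper are given by equations with integer coefficients, and $q$ is a positive integer. We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm. For $g\in\GL_m(\RR)$ with singular values $s_1,\dots,s_m$, put
$$
\Hw(g)=\max_{0\le j\le m}\|{\wedge^j} g\|=\prod_{i=1}^m\max\{1,s_i\}.
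$$
This function is submultiplicative. On $\GL_m(\ZZ)$ it agrees, up to bounded factors, with the height of \cite{GN} for the embedding of $\GL_m$ in $\GL(\wedge\QQ^m)$.

\subsection{Lifting on the classical groups}

Let $\sf X$ be an affine variety and $\mathrm H$ a height on ${\sf X}(\ZZ)$. The \emph{lifting exponent} $\sigma({\sf X},\mathrm H)$ is the infimum of all $\sigma$ such that for every $q$ and every $x_0\in{\sf X}(\ZZ)$ there is $x\in{\sf X}(\ZZ)$ with
$$
x\equiv x_0 \bmod q\qquad\hbox{and}\qquad \mathrm H(x)\ll q^\sigma.
$$
Gorodnik and Nevo \cite[Theorem~1.1]{GN} proved that this exponent is finite for affine homogeneous varieties of simply connected $\QQ$-simple groups, and more generally over rings of $S$-integers. For a group variety their bound \cite[Theorem~2.1]{GN} is
\begin{equation}\label{eq:GN}
\sigma({\sf G},\mathrm H)\le 2n_e\,\alpha^{-1}\dim({\sf G})(1+\dim({\sf G})).
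\end{equation}
Here $\alpha$ is the growth exponent of ${\sf G}(\ZZ)$ with respect to $\mathrm H$, and $n_e\ge1$ depends on the spectral gap. The exact value $\sigma(\SL_m,\|\cdot\|)=2$ was found by Sarnak \cite{Sa} for $m=2$ and by Kamber and Varj\'u \cite{KV} for all $m$. These two works are the closest to ours. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\sf G$ be one of the groups
\begin{enumerate}
\item[(i)] $\SO_B$, where $B$ is a nondegenerate integral symmetric matrix of even size $m\ge4$ which is isotropic over $\QQ$,
\item[(ii)] $\Symp_m$, where $m\ge2$ is even,
\item[(iii)] $\SL_m$, where $m\ge2$.
\end{enumerate}
Then $\sigma({\sf G},\Hw)=m$. More precisely, for every $\epsilon>0$, every $q$ and every $\gamma_0\in{\sf G}(\ZZ)$ there is $\gamma\in{\sf G}(\ZZ)$ with
$$
\gamma\equiv\gamma_0\bmod q\qquad\hbox{and}\qquad \Hw(\gamma)\ll_{{\sf G},\epsilon}q^{m+\epsilon}.
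$$
Conversely, if $q=\ell q'$ with $\ell,q'$ coprime and $\ell\ge\ell_0({\sf G})$, then for a suitable $\gamma_0$ every $\gamma\in{\sf G}(\ZZ)$ congruent to $\gamma_0$ modulo $q$ has $\Hw(\gamma)\gg_{\sf G}(q/\ell)^m$.
\end{theorem}

By Meyer's theorem, case (i) includes all indefinite integral forms in an even number $m\ge6$ of variables. In case (iii) the upper bound is contained in the construction of \cite{KV}. The lower bound is $q^{m-o(1)}$ for a set of moduli of density one, because almost every $q$ has a factor $\ell$ as above with $\ell\le\log q$.

\begin{remark}\label{r:double}
For $\Hw$ one has $\alpha=m-2$ in case (i) and $\alpha=m$ in case (ii), so the right side of \eqref{eq:GN} is at least of order $m^3$. Theorem \ref{th:main} also goes beyond what follows from \emph{optimal lifting}. This is the property that almost all classes lift with the pigeonhole exponent $\dim({\sf G})/\alpha$; see \cite{Sa,GK}, and \cite{AB,JK,ABN} for $\SL_m(\ZZ)$. Writing an arbitrary class as a product of two typical ones, as in \cite[\S1]{KV}, one deduces from it the bound $2\dim({\sf G})/\alpha$. That bound is $m+1+\frac{2}{m-2}$ in case (i) and $m+1$ in case (ii).
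\end{remark}

\begin{example}
Let $B$ be as in case (i), of signature $(m-1,1)$. Then $\Hw(\gamma)\asymp\|\gamma\|$, so that
$$
\sigma(\SO_B,\|\cdot\|)=m.
$$
Since the real rank is one, the norm in any other representation is comparable to a power of $\|\gamma\|$. Thus the exponent is determined for all these heights. Geometrically, let $\Gamma(q)$ be the principal congruence subgroup of $\Gamma=\SO_B(\ZZ)$, and let $o$ be a point of hyperbolic space $\mathbb H^{m-1}$. As $d(o,\gamma o)=\log\|\gamma\|+O(1)$, the image of $\Gamma o$ in $\Gamma(q)\backslash\mathbb H^{m-1}$ has diameter at most $(m+o(1))\log q$. Equality holds along a set of $q$ of density one.
\end{example}

For an odd number of variables we do not obtain the exact value.

\begin{theorem}\label{th:odd}
Let $B$ be a nondegenerate integral symmetric matrix of odd size $m\ge3$ which is isotropic over $\QQ$. Then $m-1\le\sigma(\SO_B,\Hw)\le m+1$.
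\end{theorem}

\subsection{Other heights on special linear and symplectic groups}

As is noted in \cite{KV}, the function $\log\|\gamma\|$ does not define a distance on $\SL_m(\ZZ/q)$ for $m\ge3$, since it is not invariant under inversion. The construction of \cite{KV} bounds the inverse of the lift only by $q^{m+\epsilon}$. For the symmetrised norm the exponent turns out to be independent of $m$.

\begin{theorem}\label{th:sl}
\begin{enumerate}
\item[(i)] For $m\ge3$ and $\mathrm H(\gamma)=\max\{\|\gamma\|,\|\gamma^{-1}\|\}$, we have $\sigma(\SL_m,\mathrm H)=3$.
\item[(ii)] For $1\le j<m$ and $\mathrm H(\gamma)=\|{\wedge^j}\gamma\|$, we have $\sigma(\SL_m,\mathrm H)=1+\min\{j,m-j\}$.
\end{enumerate}
\end{theorem}

In part (ii) the upper bound again comes from the lifts of \cite{KV}.

\begin{theorem}\label{th:sp3}
For every even $m\ge2$, we have $2\le\sigma(\Symp_m,\|\cdot\|)\le3$.
\end{theorem}

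Here the product argument of Remark \ref{r:double} would give $4-\frac4{m+2}$, which exceeds $3$ for all $m\ge4$.

\subsection{Representations of quadratic forms}

Let $A$ and $B$ be nondegenerate integral symmetric matrices of sizes $n<m$, and let
$$
{\sf X}=\{x\in \mathrm M_{m\times n}:\ {}^txBx=A\}.
$$
This variety is treated in \cite[Example~1.4]{GN}, where an exponent of size about $2m^3$ is obtained for $B$ of signature $(\lfloor m/2\rfloor,\lceil m/2\rceil)$.

\begin{theorem}\label{th:forms}
Assume that $m\ge3$, that $B$ is isotropic over $\QQ$, and that ${\sf X}(\ZZ)$ is nonempty. Then $2\le\sigma({\sf X},\|\cdot\|)\le2\lceil m/2\rceil$. If the Witt index of $B$ over $\QQ$ is at least $n+1$, then
$$
\sigma({\sf X},\|\cdot\|)=2.
$$
\end{theorem}

The condition on the Witt index holds for split $B$ when $m\ge2n+2$. It also holds for every $B$ whose signature has both entries at least $n+3$. For $n=1$ and $m\ge5$, Sardari \cite{Sd} used the circle method to find the optimal exponent in the related problem where the represented number grows with $q$.

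\begin{remark}
We work only over $\ZZ$, and we do not treat unitary or exceptional groups. We expect the lower bounds in Theorem \ref{th:odd} (for $m\ge5$) and in Theorem \ref{th:sp3} to be the true values, but we have not been able to prove this.
\end{remark}

\subsection{The method and the basic sieving result}

We take two ideas from \cite{Sa,KV}. Lower bounds come from functions which vanish to high order at the identity. For upper bounds, one first lifts a class modulo a unipotent subgroup $U$ and then corrects it inside $U$. In \cite{Sa,KV} the quotient ${\sf G}/U$ is an open subset of an affine space, while our quotients are nonlinear.

For orthogonal groups we realise ${\sf G}/U$ by maximal isotropic subspaces of a split space of dimension $2m-2$. This is a variant of the classical device of replacing an isometry by its graph. For symplectic groups we show that a pencil of lifts of a vector contains one whose associated quotient lattice has no short vectors (Lemma \ref{l:pencil}).

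All coprimality conditions are met by means of the following statement, which is a several-variable version of the standard bound for Jacobsthal's function.

\begin{theorem}\label{th:sieve}
Let $f_1,\dots,f_s,g\in\ZZ[t_1,\dots,t_d]$, with $g\ne0$. Suppose that $d$, $s$ and all degrees are at most $D$, and that all coefficients are at most $Q$ in absolute value. Assume that
\begin{enumerate}
\item[(a)] the $f_i$ have no common nonconstant factor over $\QQ$,
\item[(b)] for every prime $p$, some $f_i$ takes a nonzero value on $(\ZZ/p)^d$.
\end{enumerate}
Then there is $t\in\ZZ^d$ with $\|t\|\ll_{D,\epsilon}Q^\epsilon$, $\gcd(f_1(t),\dots,f_s(t))=1$ and $g(t)\ne0$.
\end{theorem}

The following conventions are used from now on. The group $\sf G$ is one of those in Theorems \ref{th:main} and \ref{th:odd}, and $\Gamma={\sf G}(\ZZ)$. We fix a small $\eta>0$ and write
$$
X\lesssim Y\qquad\hbox{if}\qquad X\le Cq^{c\eta}\,Y,
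$$
where $c$ depends only on the variety, and $C$ only on the variety and on $\eta$. In proving upper bounds we may replace $q$ by a fixed multiple. So we may assume that $q$ is large and is divisible by any given integer. An integral vector or rectangular matrix is \emph{primitive} if its maximal minors are coprime. A sublattice is primitive if it is a direct summand.

\section{Sieving and general position}

\begin{proof}[Proof of Theorem \ref{th:sieve}]
By (b) and the Chinese remainder theorem, after a substitution $t\mapsto t_0+D!\,t$ no prime $p\le D$ divides all the $f_i(t)$, whatever $t$ is. Condition (a) is preserved, and we also have
\begin{enumerate}
\item[(b$'$)] for every prime $p>D$, some $f_i$ is a nonzero polynomial modulo $p$.
\end{enumerate}
We prove by induction on $d$ that (a) and (b$'$) yield $t$ of the required size such that $g(t)\ne0$ and no prime $p>D$ divides all $f_i(t)$. In the induction $s$ and $\deg g$ may be any bounded numbers. The case $d=0$ is trivial.

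Write $t=(t',t_d)$. The coefficients of the $f_i$, regarded as polynomials in $t_d$, form a family in $\ZZ[t']$ satisfying (a) and (b$'$). By (a) and Gauss's lemma, $1=\sum a_if_i$ for some $a_i\in\QQ(t')[t_d]$ of degree at most $D$. Cramer's rule then gives a nonzero $\rho\in\ZZ[t']$ in the ideal $(f_1,\dots,f_s)\subset\ZZ[t]$, of bounded degree and with coefficients $\ll Q^{O(1)}$. Choose $t'$ by applying the inductive hypothesis to the family of coefficients, with $g$ replaced by $\rho$ times the leading coefficient of $g$ in $t_d$.

A prime dividing all $f_i(t',t_d)$ must divide $\rho(t')\ne0$. Let $\nu$ be the number of primes $p>D$ dividing $\rho(t')$. Each of them excludes at most $D$ residues of $t_d$. By inclusion--exclusion, at least
$$
T(D+1)^{-\nu}-(D+1)^{\nu}
$$
integers $t_d\in[1,T]$ are not excluded. This exceeds $\deg g$ for some $T\ll(D+1)^{2\nu}\ll_\epsilon Q^\epsilon$, and the induction is complete.
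\end{proof}

The first application is essentially the first step of the construction in \cite{KV}, with control of the singular values added.

\begin{lemma}\label{l:rect}
Let $W_0$ be an integral $a\times(a+1)$ matrix of rank $a$ modulo every prime $p\mid q$. There is a primitive $W\equiv W_0\bmod q$ whose singular values $s_i$ satisfy $q\le s_i\lesssim q$.
\end{lemma}

\begin{proof}
Take the entries of $W_0$ in $[0,q)$. Put $R=\lceil q^\eta\rceil$ and $W=W_0+q(R\,(I_a,0)+T)$. The maximal minors of $W$ are non-proportional irreducible polynomials in the entries of $T$, so (a) holds. Condition (b) holds for $p\mid q$ by hypothesis, and for $p\nmid q$ because $W$ takes all values modulo $p$. Hence $W$ is primitive for some $T$ with $\|T\|\ll q^{\eta/2}$. Its singular values are $qR(1+o(1))$.
\end{proof}

The algebraic group $\sf G$ is generated by one-parameter unipotent subgroups defined over $\QQ$: elementary matrices, symplectic transvections or Eichler transformations. Multiplying finitely many of them and rescaling the parameters, we obtain a dominant polynomial map
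$$
\theta:\mathbb A^d\to{\sf G}
$$
with integer coefficients and $\theta(0)=1$.

\begin{lemma}\label{l:position}
Fix $N\ge1$ and a polynomial $F$ in the matrix entries, with rational coefficients and $F(1)=1$. For every $\gamma_0\in\Gamma$ there is $\tau\in\Gamma$ with $\|\tau^{\pm1}\|\lesssim1$ such that $\tau\gamma_0\equiv1\bmod N$ and $F(\tau\gamma_0)$ is an integer prime to $q$.
\end{lemma}

\begin{proof}
Write $F(\theta(t)g)=\sum_Ic_I(g)t^I$. As $\theta$ is dominant, the $c_I$ have no common zero on $\sf G$. So $\sum a_Ic_I=1$ on $\sf G$ for some rational polynomials $a_I$. Let $N_0$ be divisible by $N$, by the denominators of $F$ and of the $a_I$, and by all primes up to $\deg F\cdot\deg\theta$.

Multiplying $\gamma_0$ on the left by one of finitely many elements of $\Gamma$, we arrange that $\gamma_0\equiv1\bmod N_0^2$. Then $P(t)=F(\theta(N_0^2t)\gamma_0)$ lies in $1+N_0\ZZ[t]$. Modulo a prime $p\nmid N_0$ it is a nonzero polynomial of degree less than $p$, so it takes a nonzero value. Now reduce the coefficients of $P$ modulo $q$ and apply Theorem \ref{th:sieve} to the pair $P,q$.
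\end{proof}

Multiplication by $\tau^{\pm1}$ changes each of our heights by a factor $\lesssim1$. In the proofs of upper bounds we may therefore replace $\gamma_0$ by $\tau\gamma_0$. The lower bounds rest on the next lemma.

\begin{lemma}\label{l:lower}
Let $F$ be an integral polynomial which does not vanish identically on $\sf G$. There is $\ell_0$ such that for all coprime $\ell\ge\ell_0$ and $q'$, some $\gamma_0\in\Gamma$ satisfies $\gamma_0\equiv1\bmod q'$ and $F(\gamma_0)\not\equiv0\bmod\ell$.
\end{lemma}

\begin{proof}
Fix $t_1\in\ZZ^d$ with $F(\theta(t_1))\ne0$, and let $\ell_0>|F(\theta(t_1))|$. Take $\gamma_0=\theta(t)$ with $t\equiv t_1\bmod\ell$ and $t\equiv0\bmod q'$.
\end{proof}

Say that $F$ \emph{has order $k$} if, for all $q'$, it is divisible by $(q')^k$ at every $\gamma\in\Gamma$ with $\gamma\equiv1\bmod q'$. For such an $F$, and $\gamma_0$ as in Lemma \ref{l:lower},
\begin{equation}\label{eq:lower}
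|F(\gamma)|\ge(q')^k\qquad\hbox{for all $\gamma\in\Gamma$ with $\gamma\equiv\gamma_0\bmod\ell q'$}.
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems \ref{th:main} and \ref{th:odd}]
For Theorem \ref{th:main} take $F(\gamma)=\det(\gamma-1)$, which has order $m$. For Theorem \ref{th:odd} take $F(\gamma)=\tr\wedge^{m-1}(\gamma-1)$, which has order $m-1$. In each case $F$ is nonzero at a generic element of a maximal torus. It is also a linear combination of $1$ and the minors of $\gamma$, so $|F(\gamma)|\ll\Hw(\gamma)$. Now apply \eqref{eq:lower}.
\end{proof}

\section{Lifting on orthogonal groups}

The upper bounds in Theorem \ref{th:main}(i) and Theorem \ref{th:odd} are contained in the following result.

\begin{theorem}\label{th:orth}
Let $B$ be nondegenerate, of size $m\ge3$ and isotropic over $\QQ$. For every $\gamma_0\in\SO_B(\ZZ)$ there is $\gamma\in\SO_B(\ZZ)$ with $\gamma\equiv\gamma_0\bmod q$ and $\Hw(\gamma)\lesssim q^{2\lceil m/2\rceil}$.
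\end{theorem}

We first fix notation. Let $k=m-2$, and give $V=\QQ^m\supset V_\ZZ=\ZZ^m$ the form $\ip xy={}^txBy$. Choose a primitive isotropic $e\in V_\ZZ$ and an isotropic $f\in V$ with $\ip ef=1$. Let $z_1,\dots,z_k\in V_\ZZ$ be an orthogonal basis of $V'=\{e,f\}^\perp$.

Let $\bar V'$ be a second copy of $V'$, with basis $\bar z_i$ and with the opposite form. Put $W=V\oplus\bar V'$ and $W_\ZZ=V_\ZZ\oplus\bigoplus\ZZ\bar z_i$. For an isometry $g$ of $V$ set
$$
\omega(g)=ge\wedge(gz_1+\bar z_1)\wedge\dots\wedge(gz_k+\bar z_k)\in\wedge^{k+1}W.
$$
The factors span a maximal totally isotropic subspace $\Lambda(g)$ of $W$. For $\omega\in\wedge^{k+1}W$, write its component in $V\otimes\wedge^k\bar V'$ as $\pi(\omega)\wedge\bar z_1\wedge\dots\wedge\bar z_k$. Then $\pi(\omega(g))=ge$.

The space $W$ is split. Indeed, the vectors
$$
e_0=e,\quad e_i=\frac{z_i-\bar z_i}{2\ip{z_i}{z_i}},\qquad\qquad e_0^*=f,\quad e_i^*=z_i+\bar z_i\qquad(1\le i\le k)
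$$
are dual bases of two totally isotropic lattices $E$ and $E^*$. We declare these vectors orthonormal for the Euclidean norm on $W_\RR$, and put $L=E\oplus E^*$. Fix a positive multiple $N$ of $2\,k!\prod\ip{z_i}{z_i}$ such that $e,f,z_1,\dots,z_k$ is a basis of $V_\ZZ[1/N]$ and $N\cdot\wedge^{k+1}L\subset\wedge^{k+1}W_\ZZ$. Then $L[1/N]=W_\ZZ[1/N]$.

For $v\in E_\QQ$ and an alternating map $Y:E^*_\QQ\to E_\QQ$, define
$$
\Omega(v,Y)=v\wedge\big({\wedge^k}(1+Y)\big)\big(\iota_v(e_0^*\wedge\dots\wedge e_k^*)\big),
$$
where $\iota_v$ is contraction with $v$. In the monomial basis of $\wedge^{k+1}L$ this is a polynomial map with integer coefficients, homogeneous of degree two in $v$. If $v,b_1,\dots,b_k$ is a basis of $E$ with dual basis $\xi_0,\dots,\xi_k$, then
\begin{equation}\label{eq:Omega}
\Omega(v,Y)=\pm\, v\wedge\bigwedge_{i=1}^k\Big(\xi_i+\sum_{j=1}^kY_{ij}b_j\Big),\qquad Y_{ij}=\ip{Y\xi_i}{\xi_j},
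\end{equation}
with a sign depending only on the basis. Thus only the alternating $k\times k$ matrix $(Y_{ij})$ matters. The factors in \eqref{eq:Omega} span a maximal totally isotropic subspace meeting $E_\QQ$ exactly in $\QQ v$. Every such subspace arises from a unique matrix $(Y_{ij})$.

\begin{proof}[Proof of Theorem \ref{th:orth}]
We may assume that a large fixed power of $N$ divides $q$. It suffices to obtain the congruence modulo $q/N^c$ for some fixed $c$.

\emph{Step 1: coordinates for $\omega(\gamma_0)$.} We have $\omega(1)=e_0\wedge e_1^*\wedge\dots\wedge e_k^*$. Let $F(g)$ be the coefficient of this monomial in $\omega(g)$. By Lemma \ref{l:position} we may assume that $\omega_0:=\omega(\gamma_0)$ lies in $\omega(1)+N\cdot\wedge^{k+1}L$ and that $F(\gamma_0)$ is prime to $q$.

Then $\omega_0$ is primitive in $\wedge^{k+1}L$. At $p\mid N$ this follows from the congruence, and at $p\nmid N$ from $\pi(\omega_0)=\gamma_0e$. So $\omega_0$ is the exterior product of a basis of the lattice $\Lambda_0=\Lambda(\gamma_0)\cap L$.

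Since $F(\gamma_0)\ne0$, the rank of $\Lambda_0\cap E$ is at most one. The parity of $\dim(\Lambda(g)\cap E_{\mathbb C})$ is constant on the connected group $\SO_B(\mathbb C)$, and it is odd for $g=1$. Hence $\Lambda_0\cap E=\ZZ v_0$ with $v_0$ primitive. So $\Lambda(\gamma_0)$ corresponds under \eqref{eq:Omega} to $v_0$ and a rational alternating $k\times k$ matrix.

Choose the basis of $E/\ZZ v_0$ so that this matrix is in skew normal form. It is then a direct sum of a zero matrix and $2\times2$ blocks with off-diagonal entries $\pm a_i/s_i$ in lowest terms. Extend it by zero to an alternating map $Y_0$, and put $s=\prod s_i$. A basis of $\Lambda_0$ is obtained from the factors in \eqref{eq:Omega} by multiplying the two factors of the $i$-th block by $s_i$. Therefore, for some sign $\varepsilon$,
$$
\omega_0=\varepsilon s^2\,\Omega(v_0,Y_0)=\varepsilon\,\Omega(sv_0,Y_0).
$$
The component of $\Omega(v_0,Y_0)$ in $E_\QQ\otimes\wedge^kE^*_\QQ$ is $\Omega(v_0,0)$, which is integral. Thus $s^2\mid F(\gamma_0)$, and $s$ is prime to $q$. It follows that $Y_0$ can be reduced modulo $q$, and that $sv_0$ is nonzero modulo every $p\mid q$.

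\emph{Step 2: lifting the coordinates.} By Theorem \ref{th:sieve} there is a primitive $v\in E$ with $v\equiv sv_0\bmod q$ and $\|v\|\lesssim q$, whose component $v'$ in $\bar V'$ has $\ip{v'}{v'}\ne0$.

With the quotient norm, the lattice $E/\ZZ v$ has covolume $\|v\|^{-1}$ and is generated by vectors of length at most one. Take a reduced basis of it, and lift to a basis $v,b_1,\dots,b_k$ of $E$ with $\|b_j\|\ll\|v\|$. By Minkowski's second theorem, the distances $\beta_j$ from $b_j$ to $\RR v$ satisfy
\begin{equation}\label{eq:beta}
\beta_j\ll1,\qquad \beta_1\cdots\beta_k\ll\|v\|^{-1}.
\end{equation}
Let $\xi_0,\dots,\xi_k$ be the dual basis. For $1\le i<j\le k$ put $Y_{ij}=-Y_{ji}=r_{ij}+qt_{ij}$, where $r_{ij}\in[0,q)$ is the residue of $\ip{Y_0\xi_i}{\xi_j}$. Define $\omega_t=\varepsilon\,\Omega(v,Y)$ by \eqref{eq:Omega}.

Modulo $q$ we have $\Omega(v,Y)\equiv\Omega(v,Y_0)\equiv\Omega(sv_0,Y_0)$. So, with $q_1=q/N$, the polynomial $\omega_t$ satisfies coefficientwise
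\begin{equation}\label{eq:cong}
\omega_t\equiv\omega_0\mod q_1\cdot\wedge^{k+1}W_\ZZ.
\end{equation}
The coordinates of $\pi(\omega_t)$ are thus integral polynomials in $t$, of degree at most $k$ and with coefficients $\ll q^{O(1)}$. Lemma \ref{l:codim} below shows that Theorem \ref{th:sieve} applies to them. We fix $t$ with $\|t\|\lesssim1$ for which $w=\pi(\omega_t)$ is primitive, and write $\omega=\omega_t$.

\emph{Step 3: the size of $\omega$.} Expanding \eqref{eq:Omega} gives
$$
\omega=\sum_{|I|=|J|}\pm\det(Y_{IJ})\;v\wedge b_J\wedge\xi_{I^c},
$$
where $I,J\subset\{1,\dots,k\}$ and $I^c=\{1,\dots,k\}\setminus I$. By duality, $\|\xi_{I^c}\|=\|v\wedge b_I\|$. Writing $\beta_I=\prod_{i\in I}\beta_i$, we see that the term $(I,J)$ has norm at most
$$
|\det(Y_{IJ})|\,\|v\|^2\beta_I\beta_J\lesssim q^{|I|}\|v\|^2\beta_I\beta_J.
$$
Now we use \eqref{eq:beta}.
\begin{itemize}
\item If $|I|\le k-2$, the term is $\lesssim q^{k-2}\|v\|^2\lesssim q^k$.
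\item If $|I|=k$, then $\beta_I\beta_J\ll\|v\|^{-2}$, and the term is $\lesssim q^k$.
\item If $|I|=k-1$ and $I\ne J$, then $I\cup J=\{1,\dots,k\}$. So $\beta_I\beta_J\ll\|v\|^{-1}$, and the term is $\lesssim q^k$.
\item If $|I|=k-1$ and $I=J$, the term is $\lesssim q^{k+1}$. For even $k$ it vanishes, because $Y_{II}$ is alternating of odd size.
\end{itemize}
We conclude that
\begin{equation}\label{eq:size}
\|\omega\|\lesssim q^{2\lceil k/2\rceil}.
\end{equation}

\emph{Step 4: recovering an integral isometry.} The vector $\omega$ is decomposable and $\pi(\omega)=w\ne0$. Hence
$$
\omega=w\wedge(w_1+\bar z_1)\wedge\dots\wedge(w_k+\bar z_k),
$$
with $w_i\in V$ determined modulo $\QQ w$. By \eqref{eq:cong}, $w\equiv\gamma_0e\bmod q_1$. The component of \eqref{eq:cong} in $\wedge^2V\otimes\wedge^{k-1}\bar V'$ gives
$$
w\wedge w_i\equiv\gamma_0e\wedge\gamma_0z_i\equiv w\wedge\gamma_0z_i\mod q_1\cdot\wedge^2V_\ZZ.
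$$
As $w$ is primitive, we may therefore choose $w_i\in\gamma_0z_i+q_1V_\ZZ$.

The factors of $\omega$ span a totally isotropic subspace. So the formulas $\delta e=\gamma_0^{-1}w$ and $\delta z_i=\gamma_0^{-1}w_i$ define an isometric embedding of $e^\perp$ in $V$. It extends uniquely to an isometry $\delta$ of $V$. Namely, $\delta f$ is the isotropic vector which is orthogonal to all $\delta z_i$ and has $\ip{\delta e}{\delta f}=1$. Explicitly,
$$
\delta f=f'-\tfrac12\ip{f'}{f'}\,\delta e,\qquad f'=\frac1{\ip f{\delta e}}\Big(f-\sum_i\frac{\ip f{\delta z_i}}{\ip{z_i}{z_i}}\,\delta z_i\Big).
$$
We have $\delta e\equiv e$ and $\delta z_i\equiv z_i$ modulo $q_1$. For $p\mid q$ it follows that $\ip f{\delta e}$ is a $p$-adic unit and that $\delta\in1+(q/N^c)\mathrm M_m(\ZZ_p)$, with $c$ fixed.

For $p\nmid q$, the $\delta z_i$ span a unimodular sublattice of the unimodular lattice $\ZZ_p^m$. Its orthogonal complement is unimodular of rank two and contains the primitive isotropic vector $\delta e$. Since $p$ is odd, it contains $\delta f$ too. Thus $\delta$ is integral at every prime. The element $\gamma=\gamma_0\delta$ is congruent to $\gamma_0$ modulo $q/N^c$, so it has determinant one and lies in $\Gamma$. Moreover $\omega(\gamma)=\omega$.

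\emph{Step 5: the unipotent part.} For $a\in V'_\RR$, $\lambda\in\RR^\times$ and $h\in\SO(V'_\RR)$, define isometries by the following formulas, in which $z\in V'_\RR$:
\begin{align*}
u(a)&:\quad e\mapsto e,\quad z\mapsto z+\ip za e,\quad f\mapsto f-a-\tfrac12\ip aa e,\\
d(\lambda,h)&:\quad e\mapsto\lambda e,\quad z\mapsto hz,\quad f\mapsto\lambda^{-1}f.
\end{align*}
By the Iwasawa decomposition, $\gamma=\kappa\,d(\lambda,h)\,u(a)$ with $\kappa$ in a fixed compact group. Here $|\lambda|\asymp\|w\|\gg1$, and
$$
\|\omega\|\asymp\max_I\|\gamma e\wedge\gamma z_I\|\asymp|\lambda|\,\Hw(h)\gg\Hw(d(\lambda,h)).
$$

There is a fixed lattice in $V'$ such that, for $b$ in this lattice, $u(qb)$ is integral and congruent to $1$ modulo $q$. Replacing $\gamma$ by a suitable $\gamma u(qb)$, we arrange that $\|a\|\ll q$. Then the identity $u(a)=d(q,1)\,u(a/q)\,d(q,1)^{-1}$ gives $\Hw(u(a))\ll q^2$. Together with \eqref{eq:size} this yields
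$$
\Hw(\gamma)\ll q^2\|\omega\|\lesssim q^{2\lceil m/2\rceil},
$$
as required.
\end{proof}

It remains to justify the use of the sieve in Step 2.

\begin{lemma}\label{l:codim}
The coordinates of $\pi(\omega_t)$ satisfy conditions {\rm(a)} and {\rm(b)} of Theorem \ref{th:sieve}.
\end{lemma}

\begin{proof}
If $p\mid q$, then $p\mid q_1$, and $\pi(\omega_t)\equiv\gamma_0e\not\equiv0\bmod p$. Now let $K$ be an algebraic closure of $\QQ$, or of $\ZZ/p$ with $p\nmid q$. Let $\Lambda_t\subset W_K$ be the subspace defined by $\omega_t$.

We have $\pi(\omega_t)=0$ exactly when $\Lambda_t$ does not project onto $\bar V'_K$. This happens exactly when $\Lambda_t^\perp=\Lambda_t$ contains a nonzero vector $\bar z\in\bar V'_K$. Such a $\bar z$ is isotropic and orthogonal to $v$. Since $E_K\cap\bar V'_K=0$, its component $\xi$ in $E_K^*$ is a nonzero combination of $\xi_1,\dots,\xi_k$. For fixed $\bar z$, the condition $\bar z\in\Lambda_t$ prescribes $Y\xi$ modulo $v$. This amounts to $k-1$ independent affine linear conditions on $t$.

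The isotropic lines in $\bar V'_K$ form a variety of dimension $k-2$, which is empty if $k=1$. So the zero set of $\pi(\omega_t)$ has codimension at least one. For $p\nmid q$ we have $p>k$, and the polynomials have degree at most $k$. This gives (b).

In characteristic zero, $\bar z$ lies in the orthogonal complement of $v'$ in $\bar V'_K$, which is nondegenerate of dimension $k-1$. Its isotropic lines form a variety of dimension $k-3$, which is empty if $k\le2$. So the zero set has codimension at least two, and (a) follows.
\end{proof}

\section{Lifting on symplectic groups}

Let $m=2n$, and let $\ip xy={}^txJy$ be the standard symplectic form on $\ZZ^m$. The first $n$ basis vectors $e_1,\dots,e_n$ span a Lagrangian. For symmetric $S$ and invertible $A$ put
$$
u(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix},\qquad d(A)=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix}.
$$

If $W\subset\ZZ^m$ is a primitive isotropic sublattice, then $\Lambda=W^\perp/W$ carries a unimodular symplectic form and a quotient Euclidean norm. The space $\Lambda_\RR$ is identified with the Euclidean complement of $W_\RR\oplus JW_\RR$, which is $J$-invariant. Hence $\Lambda$ has covolume one. Write $\lambda_1(\Lambda)$ for the length of a shortest nonzero vector, with $\lambda_1(0)=\infty$. By Minkowski's second theorem, if $\lambda_1(\Lambda)\gtrsim1$ then $\Lambda$ has a basis of vectors of length $\lesssim1$.

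\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}(ii)]
We construct inductively vectors $w_j\equiv\gamma_0e_j\bmod q$ and $w'_j$, for $1\le j\le n$. Both $w_1,\dots,w_j$ and $w'_1,\dots,w'_j$ will be bases of a primitive isotropic lattice $W_j$, and we shall have
\begin{equation}\label{eq:ind}
\|w_j'\|\lesssim q,\qquad\operatorname{dist}(w'_j,\RR W_{j-1})\gtrsim q,\qquad\lambda_1(W_j^\perp/W_j)\gtrsim1.
\end{equation}

Start from $W_0=0$, and suppose that $W=W_{j-1}$ has been constructed. The vector $\gamma_0e_j$ is orthogonal to $W$ modulo $q$, and the map $\ZZ^m\to\operatorname{Hom}(W,\ZZ)$ given by the form is onto. So $\gamma_0e_j$ is congruent modulo $q$ to some $y\in W^\perp$. The image of $y$ in $\Lambda=W^\perp/W$ is nonzero modulo every $p\mid q$, because $\gamma_0e_1,\dots,\gamma_0e_j$ are independent modulo $p$.

Apply Lemma \ref{l:pencil} below to this image. Lift the resulting vector to $w_j'\in W^\perp$ and reduce it by the basis $w_1',\dots,w'_{j-1}$. Then \eqref{eq:ind} holds, and $y-w_j'\in W+q\ZZ^m$. So there are integers $t_{ij}\in[0,q)$ such that
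$$
w_j:=w'_j+\sum_{i<j}t_{ij}w_i\equiv\gamma_0e_j\bmod q.
$$
This completes the induction.

Let $Z$ and $Z'$ be the $m\times n$ matrices with columns $w_j$ and $w_j'$. Then $Z'=ZT$, where $T$ is unipotent with off-diagonal entries $-t_{ij}$, so that $\|T\|\ll q$. By \eqref{eq:ind}, the singular values of $Z'$ are $\lesssim q$ and have product $\gtrsim q^n$. Hence each of them is $\gtrsim q$, and
$$
\|Zx\|=\|Z'T^{-1}x\|\gtrsim q\|T^{-1}x\|\gg\|x\|\qquad(x\in\RR^n).
$$
The singular values $s_i$ of $Z$ therefore satisfy $s_i\gtrsim1$. Since $\det T=1$, also $\prod s_i\lesssim q^n$.

Complete $w_1,\dots,w_n$ to a symplectic basis of $\ZZ^m$, and let $\gamma\in\Gamma$ be its matrix. Modulo $q$, the element $\gamma^{-1}\gamma_0$ fixes $e_1,\dots,e_n$, so it has the form $u(S)$. Multiplying $\gamma$ on the right by an integral $u(S)$, we obtain $\gamma\equiv\gamma_0\bmod q$.

Write $\gamma=\kappa\,d(A)\,u(S_1)$ with $\kappa$ orthogonal and $S_1$ real. Then $A$ has singular values $s_i$. After multiplying on the right by some integral $u(qS_2)$, we have $\|S_1\|\ll q$. Thus
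$$
\Hw(\gamma)\le\Hw(u(S_1))\prod_i\max\{s_i,s_i^{-1}\}\lesssim q^n\cdot q^n,
$$
which is the desired bound.
\end{proof}

The proof used the following lemma. It is an arithmetic analogue of the linear independence of eigenvectors with distinct eigenvalues.

\begin{lemma}\label{l:pencil}
Let $\Lambda=W^\perp/W\ne0$ satisfy $\lambda_1(\Lambda)\gtrsim1$, and let $y\in\Lambda$ be nonzero modulo every $p\mid q$. Then there is a primitive $w\in y+q\Lambda$ with
$$
q\lesssim\|w\|\lesssim q\qquad\hbox{and}\qquad\lambda_1(w^\perp/\ZZ w)\gtrsim1.
$$
\end{lemma}

\begin{proof}
We use coordinates in a basis of vectors of length $\lesssim1$. As $\Lambda$ has covolume one, this changes norms by factors $\lesssim1$. If $\Lambda$ has rank two, the claim follows from Lemma \ref{l:rect} with $a=1$. So let the rank be at least four.

By Theorem \ref{th:sieve} there is a primitive $x\in y+q\Lambda$ with $\|x\|\lesssim q$. Apply the same theorem to the following linear forms in $z\in\Lambda$: the form $\ip xz$, and $q$ times the coordinates of $x\wedge z$. They span a space of dimension at least three, which gives (a), and unimodularity gives (b). Note that $\ip xz$ is an integral combination of the coordinates of $x\wedge z$. So we obtain $z$ with $\|z\|\lesssim1$ such that $\ip xz$ is prime to $q$ and $x\wedge z$ is primitive.

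Let $K=\lceil1/\eta\rceil+1$ and $x_i=x+qiz$ for $1\le i\le K$. These vectors have length $\lesssim q$. They are primitive, since $x_i\wedge z=x\wedge z$. Put $M=\ZZ x+q\Lambda$, $\rho=q\lambda_1(\Lambda)/(4K^K)$ and
$$
X_i=\{a\in M:\ \|a\|\le\rho,\ \ip a{x_i}=0\}.
$$

We claim that the sum map $X_1\times\dots\times X_K\to M/q\Lambda$ is injective. Let $a_i\in X_i-X_i$ satisfy $\sum a_i\in q\Lambda$, and put $c_j=\sum_i i^ja_i\in M$ for $0\le j<K$. Then $\|c_j\|<q\lambda_1(\Lambda)$, so $c_j\in q\Lambda$ forces $c_j=0$. In particular $c_0=0$. If $c_j=0$ and $j+1<K$, then
$$
0=\sum_i i^j\ip{a_i}{x_i}=\ip{c_j}x+q\ip{c_{j+1}}z=q\ip{c_{j+1}}z.
$$
Now $c_{j+1}$ is a multiple of $x$ modulo $q$, and $\ip xz$ is prime to $q$. Hence $c_{j+1}\in q\Lambda$, and $c_{j+1}=0$. So all $c_j$ vanish, and by the Vandermonde determinant all $a_i$ vanish. The claim is proved.

It follows that $\prod|X_i|\le|M/q\Lambda|=q$. So at least two indices $i$ have $|X_i|\le q^{1/(K-1)}\le q^\eta$. The two corresponding vectors $x_i$ differ by a nonzero element of $q\Lambda$. Hence one of them, say $w=x_i$, has $\|w\|\ge q\lambda_1(\Lambda)/2$.

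Let $b\in w^\perp\subset\Lambda$ be at distance $\delta>0$ from $\RR w$. The plane lattice $\ZZ w+\ZZ qb$ lies in $M\cap w^\perp$ and has covolume $q\delta\|w\|$. By van der Corput's form of Minkowski's theorem \cite[Ch.~III]{Ca}, a plane lattice of covolume $\Delta$ has $\gg\rho^2/\Delta$ points of norm at most $\rho$. Therefore
$$
q^\eta\ge|X_i|\gg\frac{\rho^2}{q\delta\|w\|}\gtrsim\frac1\delta.
$$
Thus $\delta\gtrsim1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sp3}]
By Lemma \ref{l:position} we may assume that the upper left $n\times n$ block of $\gamma_0$ is invertible modulo $q$. Reduce its entries to $[0,q)$ and add $2nqI$. This gives a congruent matrix $A$ with singular values in $[nq,3nq]$.

Write $A=g_1\diag(a_1,\dots,a_n)g_2$ with $g_1,g_2\in\GL_n(\ZZ)$. Let $h\in\SL_2(\ZZ)^n\subset\Gamma$ have components $\left(\begin{smallmatrix}a_i&-1\\1&0\end{smallmatrix}\right)$. Then $\gamma=d(g_1)\,h\,d(g_2)\in\Gamma$ has upper left block $A$.

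Over any ring in which $\det A$ is a unit, the symplectic matrices with this block are exactly the products ${}^tu(S_1)\,d(A)\,u(S_2)$. Using this over $\ZZ/q$, we multiply $\gamma$ on both sides by integral unipotent matrices of these forms so that $\gamma\equiv\gamma_0\bmod q$. Using it over $\RR$, we multiply by such matrices congruent to $1$ modulo $q$ so that $\|S_1\|,\|S_2\|\ll q$. Then $\|\gamma\|\ll q^3$.

For the lower bound, expanding $\det\gamma=1$ shows that $\tr\gamma-m$ has order two. Now apply \eqref{eq:lower}.
\end{proof}

\section{Lifting on special linear groups}

\begin{proof}[Proof of Theorem \ref{th:sl}(ii) and of the upper bound in Theorem \ref{th:main}(iii)]
We recall the construction of \cite{KV}. Lift the first $m-1$ rows of $\gamma_0$ to a matrix $W$ by Lemma \ref{l:rect}, and complete $W$ to $\gamma\in\Gamma$. Adding an integral combination of the rows of $W$ to the last row, we obtain $\gamma\equiv\gamma_0\bmod q$.

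The last row has the form $r+tW$, where $r$ is orthogonal to the rows of $W$ and $\|r\|\le1$. We may reduce the real vector $t$ modulo $q$. Then
$$
\gamma=\begin{pmatrix}I&0\\t&1\end{pmatrix}\begin{pmatrix}W\\r\end{pmatrix},
$$
and all minors of the first factor are $O(q)$. Hence $\|{\wedge^j}\gamma\|\lesssim q^{j+1}$ for $j<m$, and $\Hw(\gamma)\lesssim q^m$. Since $\|{\wedge^j}\gamma\|=\|{\wedge^{m-j}}\gamma^{-1}\|$, lifting $\gamma_0^{-1}$ instead gives the exponent $m-j+1$.

For the lower bound put
$$
F_j(\gamma)=\sum_{i=1}^j\tr\wedge^i(\gamma-1)\qquad(1\le j<m).
$$
The same sum taken up to $i=m$ equals $\det\gamma-1=0$. So $F_j$ has order $j+1$. Also $F_j$ is $\tr\wedge^j\gamma$ plus a linear combination of the characters $\tr\wedge^i\gamma$ with $0\le i<j$. In particular it is nonzero on $\SL_m$.

Apply Lemma \ref{l:lower} to $F_j(\gamma)F_{m-j}(\gamma^{-1})$. Both factors are nonzero at every lift $\gamma$ of the resulting class modulo $\ell q'$, and so
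$$
\max_{i\le j}\|{\wedge^i}\gamma\|\gg(q')^{j+1},\qquad\max_{i\ge j}\|{\wedge^i}\gamma\|\gg(q')^{m-j+1}.
$$
The function $i\mapsto\log\|{\wedge^i}\gamma\|$ is concave. Hence $\|{\wedge^j}\gamma\|$ is at least the smaller of these two maxima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sl}(i)]
For $m\ge3$ the function $\tr\gamma-\tr\gamma^{-1}$ is nonzero on $\SL_m$. If $X=\gamma-1\equiv0\bmod q'$, then
$$
\tr\gamma-\tr\gamma^{-1}\equiv2\tr X-\tr X^2=2F_2(\gamma)-F_1(\gamma)^2\equiv0\mod(q')^3.
$$
So this function has order three, and \eqref{eq:lower} gives the lower bound.

For the upper bound write $m=a+1+b$ with $a,b\ge1$ and $|a-b|\le1$. Let $G_1=\SL_{a+1}$ act on the first $a+1$ coordinates and $G_2=\SL_{b+1}$ on the last $b+1$. Consider the abelian groups
$$
U_1=\begin{pmatrix}I_a&0\\ *&I_{b+1}\end{pmatrix},\qquad U_2=\begin{pmatrix}I_{a+1}&*\\0&I_b\end{pmatrix}.
$$
Then $G_1$ normalises $U_2$, and $G_2$ normalises $U_1$.

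By Lemma \ref{l:position} we may assume that the leading $a\times a$ minor of $\gamma_0$ is prime to $q$. Lift the upper left $a\times(a+1)$ block of $\gamma_0$ by Lemma \ref{l:rect}, and add a last row to get $g_1\in G_1(\ZZ)$. Modulo $q$, the first $a$ rows of $\gamma_0g_1^{-1}$ are $(I_a,0,*)$. So $\gamma_0\in U_1\,y\,U_2\,g_1$ modulo $q$, for some $y\in G_2(\ZZ/q)$.

Next lift the last $b$ rows of $y^{-1}$ by Lemma \ref{l:rect}, and add a first row to get $g_2\in G_2(\ZZ)$. Then $g_2y\in U_2(\ZZ/q)$. Hence some
$$
\gamma\in U_1(\ZZ)\,g_2^{-1}g_1\,U_2(\ZZ)
$$
is congruent to $\gamma_0$ modulo $q$.

Let $h_i\in G_i(\RR)$ be obtained from $g_i$ by replacing the added row with its component orthogonal to the other rows. Then $g_i\in U_i(\RR)h_i$. By the normalising properties above,
$$
\gamma=u_1\,h_2^{-1}h_1\,u_2\qquad\hbox{with }u_i\in U_i(\RR).
$$
Multiplying $\gamma$ on the left by $U_1(q\ZZ)$ and on the right by $U_2(q\ZZ)$, we arrange that $\|u_i^{\pm1}\|\ll q$. The bounds on singular values in Lemma \ref{l:rect} give
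$$
h_1=\diag(qI_a,q^{-a},I_b)\,\kappa_1,\qquad h_2=\diag(I_a,q^{-b},qI_b)\,\kappa_2,\qquad\|\kappa_i^{\pm1}\|\lesssim1.
$$
Thus $h_2^{-1}h_1=\kappa_2^{-1}\diag(qI_a,q^{b-a},q^{-1}I_b)\,\kappa_1$. As $|a-b|\le1$, this matrix and its inverse have norm $\lesssim q$. Therefore $\|\gamma^{\pm1}\|\lesssim q^3$.
\end{proof}

\section{Representations of quadratic forms}

\begin{proof}[Proof of Theorem \ref{th:forms}]
By Witt's theorem, $\sf X$ is a closed orbit of ${\sf G}=\SO_B$. The integral points of a closed orbit of a reductive $\QQ$-group form finitely many orbits of its integral points \cite{BH}. So it suffices to treat points $x_0=\gamma_0x_*$ with $\gamma_0\in\Gamma$ and $x_*\in{\sf X}(\ZZ)$ fixed. Since $\|\gamma x_*\|\ll\Hw(\gamma)$, the bound $2\lceil m/2\rceil$ follows from Theorem \ref{th:orth}.

For the lower bound, let $c$ and $c_*$ be the first columns of $x\in\sf X$ and of $x_*$. With $\ip\cdot\cdot$ the form defined by $B$, put
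$$
P(x)=\ip{c-c_*}{c-c_*}=2\ip{c_*}{c_*-c}.
$$
The vectors $gc_*-c_*$, $g\in\sf G$, span a nonzero invariant subspace. This is the whole space, by irreducibility. So $g\mapsto P(gx_*)$ is nonzero on $\sf G$, and Lemma \ref{l:lower} applies to it. For the resulting $\gamma_0$ and every $x\in{\sf X}(\ZZ)$ congruent to $\gamma_0x_*$ modulo $\ell q'$, the integer $P(x)$ is a nonzero multiple of $(q')^2$. Hence $\|x\|\gg(q')^2$.

Now let the Witt index be at least $n+1$. In suitable rational coordinates we have $x=(u,y,v)$, with $u$ and $v$ of size $(n+1)\times n$, and the equation of $\sf X$ reads
\begin{equation}\label{eq:uyv}
{}^tuv+{}^tvu+{}^tyB'y=A,
\end{equation}
with $B'$ integral. By Witt's theorem over $\QQ$ we may choose the coordinates so that
$$
x_*=\left(\begin{pmatrix}I_n\\0\end{pmatrix},\ 0,\ \begin{pmatrix}A/2\\0\end{pmatrix}\right).
$$
Let $L$ be the lattice of integral triples $(u,y,v)$. It is commensurable with $\mathrm M_{m\times n}(\ZZ)$. So, after replacing $q$ by a fixed multiple, it suffices to find a small solution of \eqref{eq:uyv} in $x_0+\frac q2L$. By Lemma \ref{l:position} we may assume that $x_0=(u_0,y_0,v_0)$ lies in $x_*+L$ and that the leading $n\times n$ minor of $u_0$ is prime to $q$.

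Choose a primitive $u=u_0+qu'$ by Lemma \ref{l:rect}, applied to the transpose. Choose $y=y_0+qy'$ with entries in $[0,q)$. For $v=v_0+\frac q2v'$, equation \eqref{eq:uyv} becomes
$$
{}^tuv'+{}^tv'u=-(Z+{}^tZ),\qquad Z=2\,{}^tu'v_0+{}^ty'B'(2y_0+qy').
$$
The matrix $Z$ is integral and ${}^tu:\ZZ^{n+1}\to\ZZ^n$ is onto. So ${}^tuv'=-Z$ has an integral solution, and this gives a solution $v$ of \eqref{eq:uyv}.

A real solution for the same $u$ and $y$ is
$$
v_1=\tfrac12\,u({}^tuu)^{-1}(A-{}^tyB'y).
$$
It satisfies $\|v_1\|\ll q$, since the singular values of $u$ are at least $q$. The matrix ${}^tu(v-v_1)$ is alternating and $u$ has rank $n$. Therefore $v=v_1+Su$ for a real alternating matrix $S$ of size $n+1$, as one sees by a change of basis taking $u$ to $\left(\begin{smallmatrix}I_n\\0\end{smallmatrix}\right)$.

For integral alternating $S'$, replacing $v$ by $v-qS'u$ preserves both \eqref{eq:uyv} and the congruence. So we may assume that $\|S\|\ll q$. Then $\|x\|\lesssim q^2$, and the theorem follows.
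\end{proof}

\end{document}
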